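\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\curl}{\operatorname{curl}}

\title[Partial data for Maxwell's equations]{A short proof of uniqueness for the dynamical Maxwell equations with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Zhai's theorem that the local impedance map of the dynamical Maxwell equations determines the permittivity, permeability and conductivity in a region with a strictly convex foliation. The proof avoids both the inversion of the transverse ray transform and unique continuation.
\end{abstract}
\maketitle

\section{Introduction}

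Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary and outer unit normal $\nu$. An electromagnetic field $u=(E,H)$ in $\Omega$ obeys Maxwell's equations
\begin{equation}\label{maxwell}
Pu:=\big(\varepsilon\partial_tE+\sigma E-\curl H,\ \mu\partial_tH+\curl E\big)=0\quad\text{in }(0,T)\times\Omega .
\end{equation}
The permittivity $\varepsilon>0$, permeability $\mu>0$ and conductivity $\sigma\geq0$ belong to $C^\infty(\overline\Omega)$. Solving \eqref{maxwell} with
\[
u|_{t=0}=0,\qquad \nu\times E|_{(0,T)\times\partial\Omega}=f
\]
defines the impedance map $f\mapsto\nu\times H|_{(0,T)\times\partial\Omega}$, from which one wants to find the three coefficients. We write $c=(\varepsilon\mu)^{-1/2}$ for the wave speed and $g=c^{-2}\dd x^2$ for the travel time metric.

At a fixed frequency, uniqueness from full boundary data is due to Ola, P\"aiv\"arinta and Somersalo \cite{OPS}. In the time domain with $\sigma=0$, the boundary control method gives uniqueness from partial data \cite{KLS}. For $\sigma\neq0$, Romanov \cite{Rom} reduced the question to problems of integral geometry and recovered $\varepsilon\mu$ and $\sigma/\varepsilon$ when $g$ is simple. Zhai \cite{Zhai} recovered all three coefficients from partial data under the following condition, which comes from \cite{SUV18}.

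\begin{definition}
Let $\kappa$ be a smooth real function near $\overline\Omega$ with no zeros in $\Omega$. Its level sets form a strictly convex foliation with respect to $g$ if, at every point of $\kappa^{-1}([0,1])\cap\overline\Omega$, we have $\dd\kappa\neq0$ and the $g$-Hessian of $\kappa$ is negative definite on $\ker\dd\kappa$.
\end{definition}

In other words, $\kappa^{-1}(q)$ is strictly convex when viewed from $\{\kappa<q\}$. Put $\Gamma=\kappa^{-1}([0,1))\cap\partial\Omega$. The data are
\[
\Lambda^\Gamma_{\varepsilon,\mu,\sigma}:\ C_c^\infty((0,T)\times\Gamma)\ni f\mapsto\nu\times H|_{(0,T)\times\Gamma}.
\]
We give a new proof of the main theorem of \cite{Zhai}.

\begin{theorem}\label{main}
Let $(\varepsilon_j,\mu_j,\sigma_j)$, $j=1,2$, be two media. Assume that $\kappa$ defines a strictly convex foliation with respect to $g_1$, and that every $g_1$-geodesic contained in $\kappa^{-1}([0,1])\cap\overline\Omega$ has length less than $T$. If $\Lambda^\Gamma_{\varepsilon_1,\mu_1,\sigma_1}=\Lambda^\Gamma_{\varepsilon_2,\mu_2,\sigma_2}$, then the two media coincide on the closure of $\kappa^{-1}([0,1])\cap\Omega$.
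\end{theorem}

This closure is the set $\kappa^{-1}([0,1])\cap\overline\Omega$ of \cite{Zhai}, apart from any boundary points that the foliation touches only from outside $\Omega$. Such degenerate points have to be excluded.\footnote{Take $\varepsilon=\mu=1$ and $T=3/2$, let $\Omega$ be a thin ellipsoid with long axis $[-e_1,2e_1]$, and let $\kappa=2-|x|$, smoothed near $0$. Then $-e_1$ is an isolated point of $\kappa^{-1}([0,1])\cap\overline\Omega$. Its distance from $\Gamma$ exceeds $T$, so the data do not depend on $\sigma$ near $-e_1$.} Since $\Omega$ is connected, we may assume that $\kappa>0$ in $\Omega$. Then $\Gamma$ is open in $\partial\Omega$.

We recover the unknowns in the same order as \cite{Rom,Zhai}. The proof in \cite{Zhai} computes boundary symbols, reflected waves and, at considerable length, a subprincipal amplitude. It then invokes local lens rigidity \cite{SUV16}, local injectivity of the geodesic ray transform \cite{UV} and of the transverse ray transform of $2$-tensors \cite{UZ}, and unique continuation for a fourth order equation \cite{Pro}. Of these four results we keep only the second, in its version with a weight. A result of this type already underlies \cite{SUV16}.

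\begin{theoremA}[{\cite[Theorem 1.3]{PSUZ}}]
Let $(M,g)$ be a compact Riemannian manifold of dimension at least $3$ whose boundary is strictly convex at $p\in\partial M$. Let $W\in C^\infty(SM;GL(N,\mathbb C))$ and $F\in C^\infty(M;\mathbb C^N)$. If $\int W(\gamma,\dot\gamma)F(\gamma)\,\dd t=0$ for all unit speed geodesics $\gamma$ in some neighborhood of $p$ with endpoints on $\partial M$, then $F=0$ near $p$.
\end{theoremA}

Three observations shorten the proof. First, in the metric $g$ the ratio $\varepsilon/\mu$ enters the first two transport equations only through the potential of a Witten Laplacian, so its effect on the amplitude can be read off. Second, one integral identity for pairs of Gaussian beams gives both the boundary jets and the interior data, and no reflected waves are needed. Third, the transverse ray transform is only applied to a Hessian. Differentiating once with respect to the geodesic turns it into a ray transform of third derivatives with an invertible weight.

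The third observation appears to be new. The first two adapt known tools. The formulation of Maxwell's equations in the metric $g$ is that of \cite{KLS}, and formula \eqref{witten} is from \cite{Wit}. For Gaussian beams see \cite{Ral}, and \cite{Kac,COS} in the Maxwell case. Our use of pairs of beams, at the boundary and in the interior, follows the treatment of scalar operators in \cite{OSSU}; see also \cite{UZ26} for elastic waves. Section \ref{speed} is the pseudolinearization argument of \cite{SU,SUV16}.

\section{Geometric optics}

In this section the coefficients are smooth on an open set $X\subset\R^3$, and $\sigma$ may have either sign. We regard $E$ and $H$ as $1$-forms. The symbols $\cdot$, $\times$, $|\ |$ are Euclidean, while $\langle\,,\rangle$, $\nabla$, $\Delta=\operatorname{tr}\nabla^2$, the Hodge star $*$ and the codifferential $\delta$ refer to $g$. Put
\[
a=\tfrac14\log(\varepsilon/\mu),\qquad b=\sigma/\varepsilon,\qquad \dd_a=e^{a}\dd e^{-a},\qquad\delta_a=e^{-a}\delta e^{a}.
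\]
The functions $c,b,a$ determine $\varepsilon,\mu,\sigma$. We have $\curl=c^{-1}{*}\dd$ and $c\varepsilon=(c\mu)^{-1}=e^{2a}$. Eliminating $H$ from \eqref{maxwell} therefore gives
\begin{equation}\label{second}
\partial_t(\partial_t+b)\omega+\delta_a\dd_a\omega=0,\qquad \omega=e^aE.
\end{equation}
On $1$-forms,
\begin{equation}\label{witten}
\delta_a\dd_a+\dd_a\delta_a=\delta\dd+\dd\delta+V,\qquad V=\big(\Delta a+\langle\dd a,\dd a\rangle\big)\Id-2\nabla^2a.
\end{equation}
Indeed, $\dd_a=\dd-\dd a\wedge$ and $\delta_a=\delta-\iota_{\nabla a}$. The cross terms are minus the sum of the Lie derivative $\nabla_{\nabla a}+\nabla^2a$ and its adjoint $-\nabla_{\nabla a}-\Delta a+\nabla^2a$.

Let $\gamma$ be a unit speed geodesic on a compact time interval, with graph $Z=\{(t,\gamma(t))\}$. By the standard construction \cite{Ral}, there is a smooth complex phase $\varphi(t,x)$ near $Z$ such that
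\[
\varphi=0,\quad\varphi_t=-1,\quad\nabla\varphi=\dot\gamma\quad\text{on }Z,\qquad \operatorname{Im}\varphi\geq C|x-\gamma(t)|^2,\quad C>0,
\]
and $\varphi_t^2-\langle\dd\varphi,\dd\varphi\rangle$ vanishes to infinite order on $Z$. Its Taylor series along $Z$ is obtained from data at one time by solving ordinary differential equations that involve only $g$. Conjugate points are allowed.

We work with formal series $e^{\ii k\varphi}\sum_{n\geq n_0}(\ii k)^{-n}A_n(t,x)$, with coefficients taken modulo functions that vanish to infinite order on $Z$. Since $\varphi_t\neq0$, the operators $\partial_t$ and $\partial_t+b$ are invertible on such series. Define
\[
L=-2\varphi_t\partial_t+2\nabla_{\nabla\varphi}+\Delta\varphi-\varphi_{tt}-b\varphi_t .
\]
Along $Z$ this is $2D_t+\Delta\varphi-\varphi_{tt}+b$, where $D_t$ is the covariant derivative along $\gamma$. The vector field in $L$ is tangent to $Z$, so an equation $LA=B$ is a triangular system of linear ordinary differential equations for the Taylor coefficients of $A$ along $Z$. It has a unique solution for arbitrary data at a time $t_0$.

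\begin{lemma}\label{beam}
Given $t_0$ and a complex covector $\eta_0\perp\dot\gamma(t_0)$, the equation $Pu=0$ has a formal solution with
\[
e^aE=e^{\ii k\varphi}\sum_{n\geq0}(\ii k)^{-n}A_n,\qquad A_0(t_0,\gamma(t_0))=\eta_0 .
\]
The data $A_n|_{t=t_0}$ depend only on $\eta_0$ and on $\varphi$ and the medium near $(t_0,\gamma(t_0))$. Moreover,
\begin{equation}\label{transport}
LA_0=0,\qquad LA_1=(V+R)A_0,
\end{equation}
where the differential operator $R$ depends only on $g$, $b$ and $\varphi$.
\end{lemma}

\begin{proof}
Set
\[
\psi=(\partial_t+b)^{-1}\delta_a(\partial_t+b)\omega=\delta_a\omega-(\partial_t+b)^{-1}\langle\dd b,\omega\rangle .
\]
We first solve
\begin{equation}\label{gauged}
\partial_t(\partial_t+b)\omega+\delta_a\dd_a\omega+\dd_a\psi=0 .
\end{equation}
By \eqref{witten}, conjugating this operator by $e^{\ii k\varphi}$ gives $-\ii kL+V+R+O(k^{-1})$, with
\[
RA=(\partial_t^2+b\partial_t+\delta\dd+\dd\delta)A-\varphi_t^{-1}\langle\dd b,A\rangle\,\dd\varphi .
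\]
So \eqref{gauged} expresses each $LA_n$ through $A_0,\dots,A_{n-1}$, beginning with \eqref{transport}.

The coefficient of $(\ii k)^{1-n}$ in $\psi$ is $-\langle\dd\varphi,A_n\rangle$ plus terms in $A_0,\dots,A_{n-1}$. As $\langle\dd\varphi,\dd\varphi\rangle=1$ on $Z$, we can make it vanish at $t=t_0$ by adding a multiple of $\dd\varphi$ to the data for $A_n$. For $n=0$ this preserves the value $\eta_0$. Applying $\delta_a$ to \eqref{gauged} gives $\partial_t(\partial_t+b)\psi+\delta_a\dd_a\psi=0$. The first nonzero coefficient of $\psi$ would thus lie in the kernel of $L$ and have zero data. Hence $\psi=0$, and \eqref{second} holds. Now take $H=-\mu^{-1}\partial_t^{-1}\curl E$.
\end{proof}

Call a quantity \emph{negligible} if it is $O(k^{-N})$ for every $N$ as $k\to\infty$. Borel summation and a cutoff turn a formal solution into a smooth field
\[
u=e^{\ii k\varphi}\big((E_0,H_0)+O(k^{-1})\big)
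\]
such that $Pu$ and all its derivatives are negligible. We call $u$ a \emph{beam} along $\gamma$, and always take its support as close to $Z$ as needed. The leading order of $Pu=0$ says that
\begin{equation}\label{polar}
\xi\cdot E_0=0,\qquad\mu H_0=\xi\times E_0\qquad\text{on $Z$, where }\xi=\dd\varphi .
\end{equation}

Let $P^-$ be $P$ with $\sigma$ replaced by $-\sigma$. Any two fields $u=(E,H)$ and $v=(E',H')$ satisfy
\begin{equation}\label{green}
Pu\cdot\bar v+u\cdot\overline{P^-v}=\partial_t(\varepsilon E\cdot\bar E'+\mu H\cdot\bar H')+\operatorname{div}(E\times\bar H'+\bar E'\times H).
\end{equation}
We write $(u,v)_t=\int_X(\varepsilon E\cdot\bar E'+\mu H\cdot\bar H')(t,x)\,\dd x$.

Finally, suppose that $\Psi$ has a critical point at $0\in\R^3$, with $\Psi(0)=0$ and $\operatorname{Im}\Psi\geq C|z|^2$ on the support of $h\in C_c^\infty(\R^3)$. Rescaling $z$ by $k^{1/2}$ gives
\begin{equation}\label{gauss}
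\int e^{\ii k\Psi}h\,\dd z=k^{-3/2}\big(C_\Psi h(0)+o(1)\big),\qquad C_\Psi\neq0 .
\end{equation}
In particular, if two beams have the same phase and the same nonzero leading amplitude at $(t,\gamma(t))$, then $(u,v)_t$ is not negligible.

\section{Boundary determination}

From now on the two local impedance maps are equal. Extend both media smoothly to $\R^3$ with $\varepsilon_j,\mu_j>0$, and let $X=\R^3\setminus(\partial\Omega\setminus\Gamma)$. The data enter the proof only through the next lemma.

\begin{lemma}\label{identity}
Let $\tau<T$, and let $\gamma_j:[0,\tau]\to X$ be unit speed $g_j$-geodesics with no endpoint on $\partial\Omega$ and with $\gamma_1(0),\gamma_2(\tau)\notin\overline\Omega$. If $u$ is a beam for $P_1$ along $\gamma_1$ and $v$ is a beam for $P_2^-$ along $\gamma_2$, then
\[
\int_0^\tau\!\!\int_\Omega(P_2-P_1)u\cdot\bar v\,\dd x\,\dd t\quad\text{is negligible.}
\]
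\end{lemma}

\begin{proof}
The trace $f=\nu\times E$ of $u$ lies in $C_c^\infty((0,\tau)\times\Gamma)$, and $u=0$ in $\Omega$ for $t$ near $0$. Write the exact solution in medium $j$ with boundary value $f$ as $u+r_j$. Then $P_jr_j=-P_ju$, with zero initial and boundary data. By the energy estimate, $r_1$ and $\partial_tr_1$ are negligible in $L^2$, and $r_2=O(k)$ in $L^2$.

The difference $z=r_2-r_1$ satisfies $P_2z=-(P_2-P_1)(u+r_1)$, and $P_2-P_1$ contains no spatial derivatives. Integrate \eqref{green} for $P_2$, $z$ and $v$ over $(0,\tau)\times\Omega$. There are no terms at $t=0,\tau$, since $z(0)=0$ and $v(\tau)=0$ in $\Omega$. The lateral term vanishes too: the tangential electric part of $z$ is zero on $\partial\Omega$, its tangential magnetic part is zero on $\Gamma$, and $v=0$ near $\partial\Omega\setminus\Gamma$. As $P_2^-v$ is negligible, the lemma follows.
\end{proof}

If the two impedance maps differ by an operator with smooth kernel, the lateral term is still negligible, because $f$ oscillates in $t$. So, as in \cite{Zhai}, only the singularities of the data are used.

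Let $x_3$ be the Euclidean distance to $\partial\Omega$ in $\overline\Omega$. We show by induction on $n\geq0$ that, near $\Gamma$,
\begin{equation}\label{induction}
\varepsilon_2-\varepsilon_1=x_3^n\alpha,\qquad\mu_2-\mu_1=x_3^n\beta,\qquad\sigma_2-\sigma_1=nx_3^{n-1}\varsigma
\end{equation}
with smooth $\alpha,\beta,\varsigma$. For $n=0$ we omit the last equation and put $\varsigma=0$, so that there is nothing to prove. To pass from $n$ to $n+1$, we must show that $\alpha,\beta,\varsigma$ vanish at each $x_0\in\Gamma$.

For a small vector $\xi'$ tangent to $\partial\Omega$ at $x_0$, put
\[
\rho_j=\big(\varepsilon_j\mu_j(x_0)-|\xi'|^2\big)^{1/2},\quad\rho=\rho_1+\rho_2,\quad\xi_1=\xi'-\rho_1\nu,\quad\xi_2=\xi'+\rho_2\nu .
\]
Take $\tau$ small, and let $\gamma_j$ pass through $x_0$ at time $t_0=\tau/2$ with covector $\xi_j$. Then $\gamma_1$ enters $\Omega$ and $\gamma_2$ leaves it, so Lemma \ref{identity} applies. Give both beams the same leading electric amplitude at $(t_0,x_0)$, a real unit vector orthogonal to $\xi'$ and $\nu$. By \eqref{polar}, the product of their leading magnetic amplitudes there is $\xi_1\cdot\xi_2/(\mu_1\mu_2)$.

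The integrand in Lemma \ref{identity} is supported near $(t_0,x_0)$. Its phase $\Psi=\varphi_1-\bar\varphi_2$ has differential $\rho\,\dd x_3$ at that point. Since $\dot\gamma_1(t_0)\neq\dot\gamma_2(t_0)$, we also have $\operatorname{Im}\Psi\geq C(|t-t_0|^2+|x-x_0|^2)$. Integrate by parts repeatedly in $x_3$, and apply \eqref{gauss} to the boundary terms. For every $l\geq0$ and smooth $h$ supported near $(t_0,x_0)$, this gives
\[
\iint_{x_3>0}e^{\ii k\Psi}x_3^l\,h\,\dd x\,\dd t=\frac{l!\,k^{-3/2}}{(-\ii k\rho)^{l+1}}\big(C'h(t_0,x_0)+o(1)\big),
\]
with $C'\neq0$ independent of $l$ and $h$. To leading order $\partial_t$ acts on $u$ as $-\ii k$. The coefficient of $k^{-n-3/2}$ in Lemma \ref{identity} therefore yields
\begin{equation}\label{relation}
\alpha+\rho\,\varsigma+\frac{|\xi'|^2-\rho_1\rho_2}{\mu_1\mu_2}\,\beta=0\quad\text{at }x_0 .
\end{equation}
(For $n=0$ the conductivity contributes only at lower order.)

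Now vary $|\xi'|$. If $n=0$, then $\alpha=\beta=0$, because $|\xi'|^2-\rho_1\rho_2$ is strictly increasing. If $n\geq1$, then $\rho_1=\rho_2=\rho/2$, and \eqref{relation} becomes
\[
\alpha+\rho\,\varsigma+\mu_1^{-2}\big(\varepsilon_1\mu_1-\tfrac12\rho^2\big)\beta=0
\]
for all $\rho$ in an interval. Hence $\beta=\varsigma=\alpha=0$. This completes the induction and proves the following.

\begin{theorem}\label{jets}
If the local impedance maps are equal, the two media agree to infinite order on $\Gamma$.
\end{theorem}

\section{Interior determination}

Redefine the second medium to be equal to the first outside $\Omega$. By Theorem \ref{jets} it is still smooth on $X$. Let $K\subset\overline\Omega$ be the closure of the set where the media differ. Since $\dd\kappa\neq0$ on $\kappa^{-1}(1)\cap\Omega$, Theorem \ref{main} follows by continuity once we know that $\kappa\geq1$ on $K$. Suppose instead that $\kappa|_K$ has minimum $q<1$, attained at $p$. We will show that the media agree near $p$, which contradicts $p\in K$.

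We parametrize the $g_1$-geodesics passing near $p$ by the hypersurface
\[
S=\{(x,\theta):\ x\text{ near }p,\ |\theta|_{g_1}=1,\ (x-p)\cdot\theta=0\},
\]
which is transversal to the geodesic flow. Let $\gamma_y$ have initial data $y\in S$ at $t=0$. Then $(y,t)$ parametrizes the unit sphere bundle over a neighborhood of $p$. Let $S_0\subset S$ be the circle of those $(p,\theta)$ with $\dd\kappa(\theta)=0$.

Fix $y_0\in S_0$. By convexity, every critical point of $\kappa\circ\gamma_{y_0}$ in the foliated region is a nondegenerate maximum. So $\kappa\circ\gamma_{y_0}$ strictly decreases as $t$ moves away from $0$, for as long as $\gamma_{y_0}$ stays in $\overline\Omega$. The maximal segment of $\gamma_{y_0}$ in $\overline\Omega$ through $p$ therefore lies in $\kappa^{-1}([0,q])$ and has length less than $T$. Prolong it slightly to an interval $[t_-,t_+]$, with $t_+-t_-<T$, so that
\begin{equation}\label{segment}
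\gamma_{y_0}([t_-,t_+])\subset X,\qquad\gamma_{y_0}(t_\pm)\notin\overline\Omega,\qquad\gamma_{y_0}(t)\notin K\ \text{ for }t\neq0 .
\end{equation}
By the last property, $\gamma_{y_0}$ is a $g_2$-geodesic as well.

For $y$ near $y_0$, let $\tilde\gamma_y$ be the $g_2$-geodesic that agrees with $\gamma_y$ near $t_-$. Both curves are close to $\gamma_{y_0}$. They have the first two properties in \eqref{segment}, and they meet $K$ only at times that tend to $0$ as $y\to y_0$. Let $u_1$ and $u_2$ be beams for $P_1$ and $P_2$ along $\gamma_y$ and $\tilde\gamma_y$, with the same data at $t_-$ and with $\eta_0\neq0$. Denote their amplitudes in Lemma \ref{beam} by $A_n^{(1)}$ and $A_n^{(2)}$.

\begin{lemma}\label{exit}
For $y$ near $y_0$ the following hold.
\begin{enumerate}
\item[(i)] $\gamma_y=\tilde\gamma_y$ near $t_+$.
\item[(ii)] If $c_1=c_2$ near $\gamma_y$, then $A_0^{(1)}=A_0^{(2)}$ at $(t_+,\gamma_y(t_+))$.
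\item[(iii)] If also $b_1=b_2$ near $\gamma_y$, then $A_1^{(1)}=A_1^{(2)}$ at $(t_+,\gamma_y(t_+))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a beam for $P_2^-$ along $\tilde\gamma_y$ with the same phase as $u_2$. Up to a negligible term, $P_2(u_1-u_2)$ equals $(P_2-P_1)u_1$, which vanishes outside $\Omega$. Integrate \eqref{green} over $(t_-,t_+)\times X$ and use Lemma \ref{identity}, translated in time. We find that
\begin{equation}\label{pairing}
(u_1-u_2,v)_{t_+}\quad\text{is negligible.}
\end{equation}

Give $v$ the leading amplitude of $u_2$ at $t_+$. Then $(u_2,v)_{t_+}$ is not negligible, so neither is $(u_1,v)_{t_+}$. This forces $\gamma_y(t_+)=\tilde\gamma_y(t_+)$. The same argument applies at all nearby times, which proves (i).

In (ii) and (iii) the phases agree. In (iii), by \eqref{transport}, so do the Taylor series of $A_0^{(1)}$ and $A_0^{(2)}$ along $Z$. The media coincide near $\gamma_y(t_+)$, so $(\ii k)^n(u_1-u_2)$ is a beam for $t$ near $t_+$, where $n=0$ in (ii) and $n=1$ in (iii). Its leading electric amplitude is $e^{-a}(A_n^{(1)}-A_n^{(2)})$. By \eqref{polar} and Lemma \ref{beam} we may give $v$ the same leading amplitude at $(t_+,\gamma_y(t_+))$. Then \eqref{gauss} and \eqref{pairing} show that this amplitude is zero.
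\end{proof}

Next we put Theorem A in a form that serves all three coefficients. Let $w\in C^\infty(X)$ vanish outside $K$. A \emph{relation of order $m$ for $w$ at $y_0$} is an identity
\[
\int\sum_{|\alpha|\leq m}h_\alpha(y,t)\,(\partial^\alpha w)(\gamma_y(t))\,\dd t=0\qquad\text{for all $y$ near }y_0,
\]
with $h_\alpha$ smooth near $(y_0,0)$. This makes sense because only small $t$ contribute. The \emph{symbol} of the relation is the polynomial $\sum_{|\alpha|=m}h_\alpha(y_0,0)s^\alpha$ in $s\in\R^3$.

\begin{lemma}\label{span}
Fix $m\geq0$. Suppose that, at each $y_0\in S_0$, the symbols of the relations of order $m$ for $w$ span the homogeneous polynomials of degree $m$. Then $w=0$ near $p$.
\end{lemma}

\begin{proof}
Let $F=(\partial^\alpha w)_{|\alpha|\leq m}$. For $|\alpha|<m$, the identity
\[
\int\frac{\dd}{\dd t}\big[t\,(\partial^\alpha w)(\gamma_y(t))\big]\,\dd t=0
\]
is a relation of order $m$ whose integrand reduces to $\partial^\alpha w$ at $t=0$. Taking linear combinations of these and the given relations, we obtain for each $y_0\in S_0$ a smooth square matrix $W(y,t)$ with $W(y_0,0)=\Id$ and
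\begin{equation}\label{weighted}
\int W(y,t)F(\gamma_y(t))\,\dd t=0
\end{equation}
for $y$ near $y_0$. Shrink its domain so that $\|W-\Id\|<1/2$.

Finitely many such domains cover $S_0\times\{0\}$. Call the corresponding matrices $W_i$, and choose subordinate cutoffs $\chi_i(y)\geq0$ with $\sum\chi_i\leq1$ everywhere and $\sum\chi_i=1$ near $S_0$. Then $W=\Id+\sum\chi_i(W_i-\Id)$ is smooth and invertible on the unit sphere bundle near $p$. It satisfies \eqref{weighted} for all $y$ near $S_0$.

Let $M$ be a small compact smooth domain that coincides with $\{\kappa\geq q\}$ near $p$. Its boundary is strictly convex at $p$, and it contains the part of $K$ near $p$. A geodesic of $M$ close to $p$ with endpoints on $\partial M$ is almost tangent to $\partial M$. It is therefore the part in $M$ of some $\gamma_y$ with $y$ near $S_0$. Theorem A now gives $F=0$ near $p$.
\end{proof}

In the three steps below, $y_0=(p,\theta)\in S_0$ is arbitrary and $y$ is close to $y_0$.

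\subsection{Recovery of the wave speed}\label{speed}
Let $w=c_2-c_1$. The cotangent lifts $z_y$ of $\gamma_y$ and $\tilde z_y$ of $\tilde\gamma_y$ are integral curves of $Y_1$ and $Y_2$ respectively, where
\[
Y_j=c_j|\xi|^{-1}\xi\cdot\partial_x-|\xi|\,\partial_xc_j\cdot\partial_\xi .
\]
Near $z_{y_0}(0)$, let $G(x,\xi)\in\R^3$ solve $Y_2G=0$, with $G=\xi$ on the transversal hypersurface $(x-p)\cdot\theta=0$. Fix a small $r>0$. For $y$ close to $y_0$, both geodesics avoid $K$ when $|t|\geq r$. Hence $z_y=\tilde z_y$ for $t\leq-r$ and, by Lemma \ref{exit}(i), for $t\geq r$. Since $G$ is constant along $\tilde z_y$,
\begin{align*}
0=G(z_y(r))-G(z_y(-r))&=\int_{-r}^r\big((Y_1-Y_2)G\big)(z_y(t))\,\dd t\\
&=\int_{-r}^r\big(|\xi|\,\partial_xw\cdot\partial_\xi G-w\,|\xi|^{-1}\xi\cdot\partial_xG\big)(z_y(t))\,\dd t .
\end{align*}
These are three relations of order $1$. As $G(p,\xi)=\xi$, their symbols are nonzero multiples of $s_1,s_2,s_3$. By Lemma \ref{span}, $c_1=c_2$ near $p$. In view of \eqref{segment}, $c_1=c_2$ near all of $\gamma_y$ when $y$ is close to $y_0$.

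\subsection{Recovery of $\sigma/\varepsilon$}
The beams $u_1$ and $u_2$ now have the same phase. By \eqref{transport}, along $Z$,
\begin{equation}\label{amplitude}
A_0^{(j)}=\lambda_j\eta,\qquad \lambda_j(t)=\exp\Big(-\frac12\int_{t_-}^t(\Delta\varphi-\varphi_{tt}+b_j)\Big),
\end{equation}
where $\eta$ is the parallel transport of $\eta_0$. So Lemma \ref{exit}(ii) gives
\[
\int(b_2-b_1)(\gamma_y(t))\,\dd t=0 .
\]
By Lemma \ref{span} with $m=0$, $b_1=b_2$ near $p$, and hence near $\gamma_y$.

\subsection{Recovery of $\varepsilon$}
Let $w=a_2-a_1$. The two beams now share $L$, $R$, $A_0$ and the factor $\lambda$ in \eqref{amplitude}. Write $A_1^{(2)}-A_1^{(1)}=\lambda B$ along $Z$. Subtracting the transport equations \eqref{transport} gives
\[
2D_tB=(V_2-V_1)\eta .
\]
Here $B(t_-)=0$ by construction, and $B(t_+)=0$ by Lemma \ref{exit}(iii). Pair this equation with a parallel field $\zeta\perp\eta$ and integrate. The scalar part of $V$ in \eqref{witten} drops out. Identifying vectors and covectors by $g$, we obtain
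\begin{equation}\label{hessian}
\int\nabla^2w(\eta,\zeta)\,\dd t=0
\end{equation}
whenever $\eta,\zeta,\dot\gamma_y$ are real, mutually orthogonal and parallel along $\gamma_y$.

Choose parallel orthonormal frames $(\eta,\zeta,\dot\gamma_y)$ depending smoothly on $y$. Rotate the coordinates so that the frame at $(y_0,0)$ points along the three axes. Applied to the pairs $(\eta,\zeta)$ and $(\eta+\zeta,\eta-\zeta)$, formula \eqref{hessian} gives two relations of order $2$. Up to nonzero constants, their symbols are $s_1s_2$ and $s_1^2-s_2^2$.

Differentiate these relations with respect to $y\in S$, moving the base point of $y$ along the first or the second axis. This is possible because both axes are orthogonal to $\theta$. Third derivatives arise only when the derivative falls on $w$, so the symbol is multiplied by $s_1$ or $s_2$. We get relations of order $3$ with symbols
\[
s_1^2s_2,\qquad s_1s_2^2,\qquad s_1^3-s_1s_2^2,\qquad s_1^2s_2-s_2^3 .
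\]
They span the cubic forms in $s_1,s_2$. The remaining monomials $s_3s^\alpha$, $|\alpha|=2$, are multiples of the symbols of the trivial relations
\[
\int\frac{\dd}{\dd t}\big[(\partial^\alpha w)(\gamma_y(t))\big]\,\dd t=0 .
\]
By Lemma \ref{span} with $m=3$, $a_1=a_2$ near $p$.

Thus $\varepsilon=e^{2a}/c$, $\mu=e^{-2a}/c$ and $\sigma=b\varepsilon$ are the same for both media near $p$. This contradicts $p\in K$ and proves Theorem \ref{main}.\qed

\end{document}
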